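\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\title[Quadratic triangulations of hypergraphic polytopes]{Quadratic triangulations of hypergraphic polytopes, transversal polymatroids, and Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
A {\em hypergraphic polytope} is a Minkowski sum of faces of the standard simplex. Its lattice points are the bases of a {\em transversal polymatroid}. We prove that every hypergraphic polytope has a regular unimodular flag triangulation, answering a question of Backman and Santos. Consequently, the toric ideal of every transversal polymatroid has a quadratic Gr\"obner basis, which settles a question of Herzog and Hibi for this class. We obtain the same conclusion for the Rees algebra of any product of ideals generated by variables.

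The triangulation is explicit, and it can be chosen to refine any given regular fine mixed subdivision. We use a small shift to partition the face poset of the subdivision into intervals, one for each lattice point, and we pull the lattice points in an order compatible with these intervals. Finally, we show that there are hypergraphic polytopes for which no order given by a linear functional works, whichever fine mixed subdivision is used. This answers the other two questions of Backman and Santos in the negative.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem for hypergraphic polytopes}\label{sec:main}

Let $H=(A_1,\ldots,A_m)$ be a hypergraph on $[n]=\{1,\ldots,n\}$, that is, a list of $m\geq1$ nonempty subsets of $[n]$, with repetitions allowed. For $A\subseteq[n]$, write $\Delta_A=\operatorname{conv}\{e_i:i\in A\}$. The {\em hypergraphic polytope} of $H$ is the Minkowski sum
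\[
P=P_H=\Delta_{A_1}+\cdots+\Delta_{A_m}\subset\RR^n.
\]
Examples include graphical zonotopes, Pitman--Stanley polytopes, graph associahedra, and all nestohedra \cite{Postnikov}.

A triangulation is {\em flag} if every set of pairwise adjacent vertices spans a simplex. A triangulation of a lattice polytope is {\em quadratic} if it is regular, unimodular, and flag. Backman and Santos \cite{BS} proved that unimodular zonotopes have quadratic triangulations, which covers $P_H$ when $H$ is a graph. They asked whether the same holds for every hypergraph \cite[Question 1.2(3)]{BS}. We show that it does.

\begin{theorem}\label{thm:main}
Every hypergraphic polytope has a quadratic triangulation.
\end{theorem}

A flag triangulation is determined by its edges, and ours can be described with a little notation. A {\bf selection} is a tuple $F=(F_1,\ldots,F_m)$ with $\emptyset\neq F_j\subseteq A_j$, and we put $P_F=\sum_j\Delta_{F_j}$. We regard $F$ as a bipartite graph, with a {\em point} for each $i\in[n]$, a {\em node} for each $j\in[m]$, and an edge $(j,i)$ whenever $i\in F_j$. Inclusions and unions of selections refer to these edge sets. By the {\em components} of $F$ we mean the sets of points of its connected components. An {\bf orientation} is a selection $v$ consisting of singletons $\{v(j)\}$, and we write it as $(v(1),\ldots,v(m))$.

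The cells of a {\em fine mixed subdivision} $\cS$ of $P$ are polytopes $P_F$ for certain selections $F$ which are forests, and we identify each cell with its selection (see \S\ref{sec:mixed}). The vertices of $\cS$ are orientations, one for each lattice point of $P$.

Given a selection $F$, let $D_F$ be the digraph on $[n]$ with an arc $i\to i'$ whenever $i\in F_j$ and $i'\in A_j$ for some $j$. Define
\[
r_F(i)=\min\{k\in[n] : D_F \text{ has a directed path from $k$ to $i$}\},
\]
where paths of length zero are allowed. We call a selection $K$ {\bf rooted} if it is a forest whose components are the nonempty fibers of $r_K$. In this case $r_K(i)$ is the least point in the component of $i$, and we call it the {\em root} of that component. The {\bf apex} $a(K)$ is the orientation sending each node to its parent in $K$, i.e., to its neighbor on the path to the root.

Every hypergraphic polytope has a regular fine mixed subdivision, so Theorem~\ref{thm:main} follows from the next statement.

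\begin{theorem}\label{thm:explicit}
Let $\cS$ be a regular fine mixed subdivision of $P_H$.
\begin{enumerate}
\item Each vertex $v$ of $\cS$ is the apex of exactly one rooted cell $K(v)\in\cS$.
\item Join two distinct vertices $u,v$ of $\cS$ if $u\subseteq K(v)$ or $v\subseteq K(u)$. The cliques of the resulting graph are the simplices of a regular unimodular triangulation of $P_H$ which refines $\cS$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $H=(12,13,23)$, so that $P_H$ is a hexagon with seven lattice points. The selections which do not contain the orientation $(2,1,3)$ form a subdivision into three rhombi. The rooted cells are as follows.
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
v&K(v)&v&K(v)\\ \hline
(1,1,2)&(12,13,2)&(1,3,3)&(12,3,3)\\
(1,1,3)&(1,13,23)&(2,1,2)&(2,13,2)\\
(1,3,2)&(12,3,23)&(2,3,2)&(2,3,23)\\
&&(2,3,3)&(2,3,3)
\end{array}
\]
The triangulation cuts each rhombus along the diagonal through its apex.
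\end{example}

\subsection{Transversal polymatroids and Rees algebras}

Let $\Bbbk$ be a field, and consider the monomial ideal
\[
I_H=\prod_{j=1}^m\,(x_i:i\in A_j)\subset\Bbbk[x_1,\ldots,x_n].
\]
Its minimal generators are the monomials $x^b$ with $b\in P_H\cap\ZZ^n$. These vectors $b$ are the bases of the {\em transversal polymatroid} presented by $H$, and the $\Bbbk$-algebra generated by the $x^b$ is its {\em base ring}.

Herzog and Hibi \cite{HH} asked whether the base ring of every discrete polymatroid is defined by a quadratic Gr\"obner basis. The Fano matroid shows that this fails in general \cite{BCLLM,DFMR}. For transversal polymatroids, Conca \cite{Conca} proved the weaker statement that the base ring is Koszul. We prove:

\begin{theorem}\label{thm:groebner}
For every hypergraph $H$, the defining ideals of the base ring and of the Rees algebra $\bigoplus_{t\geq0}I_H^t$ have Gr\"obner bases consisting of quadratic binomials with squarefree leading terms.
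\end{theorem}

Both Gr\"obner bases are written down in \S\ref{sec:algebra}.

\subsection{Linear pulling triangulations}

The triangulations of \cite{BS} are obtained from a zonotopal tiling by pulling its vertices in the order given by a generic linear functional. Backman and Santos call these {\em linear pulling triangulations}. They show that for hypergraphs, some functionals give triangulations which are not flag. They ask whether a suitable functional exists for every regular fine mixed subdivision, or at least for one such subdivision of each hypergraphic polytope \cite[Questions 1.2(1),(2)]{BS}. The answer to both questions is no.

\begin{theorem}\label{thm:linear}
There is a hypergraph $H$, with $|A_j|\leq3$ for all $j$, such that no linear pulling triangulation of any fine mixed subdivision of $P_H$ is flag.
\end{theorem}

\subsection{Brief overview of the proof of the main theorem}

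Every pulling refinement of a regular fine mixed subdivision is regular and unimodular, so the whole problem is to choose an order which makes it flag. The difficulty is that several vertices can lie pairwise in common cells although no cell contains all of them. We avoid this by arranging that, among the cells with a given largest vertex, there is a unique maximal one.

Start at a point in the relative interior of a cell $F$ and move a short distance in the direction
\begin{equation}\label{eq:shift}
z_F=\sum_{i=1}^n\bigl(e_i-e_{r_F(i)}\bigr).
\end{equation}
We show that the point stays in $P$ and enters a rooted cell whose apex lies in $F$. This yields the following decomposition, which does not require regularity.

\begin{theorem}\label{thm:intervals}
Let $\cS$ be any fine mixed subdivision of $P_H$. For each $F\in\cS$ there is exactly one rooted cell $K\in\cS$ with $a(K)\subseteq F\subseteq K$.
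\end{theorem}

When $\cS$ is induced by a convex function, the directional derivatives of that function provide a total order in which each $v$ is the largest vertex of $K(v)$ (Proposition~\ref{prop:order}). In the corresponding pulling refinement, all smaller neighbors of $v$ lie in the single cell $K(v)$, and flagness follows.

\subsection{Related literature}

The question of Herzog and Hibi strengthens the quadratic generation conjecture of White \cite{White}. For hypergraphic polytopes, quadratic generation follows from Conca's theorem, and Higashitani and Ohsugi \cite{HO} found a squarefree initial ideal. Backman and Liu \cite{BL} constructed regular unimodular triangulations of all integral generalized permutohedra. These results do not bound the degree of a Gr\"obner basis by two, and a Koszul toric ring need not have a quadratic Gr\"obner basis \cite{OH}. Quadratic triangulations were known for those hypergraphic polytopes which are alcoved \cite{LP} or are zonotopes \cite{BS}. Our results do not cover transversal {\em matroids}, whose base polytopes are obtained by intersecting $P_H$ with the unit cube.

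The strategy of pulling a fine mixed subdivision is that of \cite{BS}. Cells are matched with lattice points by means of a small shift in \cite{ABKS} for Jacobians of graphs and in \cite{BBY} for zonotopal tilings, and Postnikov \cite[\S14]{Postnikov} gives a related correspondence for the maximal cells of a fine mixed subdivision. For a graph, Theorem~\ref{thm:explicit}(1) amounts to a bijection between score vectors and forests, as in \cite{KW}. Orders with the property in Proposition~\ref{prop:order} are analogues of the {\em corner peelings} of cube complexes studied in learning theory \cite{CCMW}.

\section{Background}

\subsection{Forests and products of simplices}

Let $E=\{(j,i):i\in A_j\}$, and let
\[
\Pi=\Bigl\{y\in\RR^E_{\geq0}:\sum_{i\in A_j}y_{ji}=1\text{ for all }j\Bigr\}
\]
be the product of the simplices $\Delta_{A_j}$. The linear map $p:\RR^E\to\RR^n$ given by $p(y)_i=\sum_jy_{ji}$ sends $\Pi$ onto $P$. For a selection $F$, the points of $\Pi$ supported in $F$ form a face $\Pi_F$, and $p(\Pi_F)=P_F$. We denote relative interiors by a superscript $\circ$. Thus $\Pi_F^\circ$ consists of the points of $\Pi$ with support exactly $F$, and $p(\Pi_F^\circ)=P_F^\circ$. We identify an orientation $v$ with the corresponding vertex of $\Pi$, so that $p(v)=\sum_je_{v(j)}$.

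Call $y\in\RR^E$ {\em balanced} if $\sum_iy_{ji}=0$ for all $j$. For $z\in\RR^n$ and $S\subseteq[n]$, write $z(S)=\sum_{i\in S}z_i$.

\begin{lemma}\label{lem:forest}
Let $F$ be a selection which is a forest, and let $z\in\RR^n$. There is a balanced vector $y$ supported in $F$ with $p(y)=z$ if and only if $z(C)=0$ for every component $C$ of $F$. In this case $y$ is unique, and
\[
y_{ji}=z(S_{ji})\qquad\text{for }(j,i)\in F,
\]
where $S_{ji}$ is the set of points connected to $i$ after the edge $(j,i)$ is deleted.
\end{lemma}

\begin{proof}
Suppose that $y$ exists. Then $z(C)$ is the sum of $y$ over all edges at the nodes of that component, so it vanishes. In the same way, the terms of $z(S_{ji})$ cancel node by node, except for $y_{ji}$.

Conversely, $e_i-e_{i'}$ is the image of a balanced vector supported in $F$ whenever $i,i'\in F_j$. These differences span the space of vectors which sum to zero on every component.
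\end{proof}

For a forest $F$, it follows that $p$ maps the affine span of $\Pi_F$ bijectively onto that of $P_F$, and that it identifies their integer points. In particular, the nonempty faces of $P_F$ are the $P_{F'}$ with $F'\subseteq F$, and its lattice points are the $p(v)$ for orientations $v\subseteq F$.

\subsection{Fine mixed subdivisions}\label{sec:mixed}

A {\em fine mixed subdivision} of $P$ is a family $\cS$ of selections, called {\em cells}, such that:
\begin{itemize}
\item each cell is a forest;
\item every selection contained in a cell is a cell;
\item the sets $P_F^\circ$ for $F\in\cS$ are pairwise disjoint and cover $P$.
\end{itemize}
See \cite{HRS} and \cite[\S14]{Postnikov} for equivalent descriptions. The polytopes $P_F$ then form a polyhedral subdivision of $P$, and $p$ is a bijection from the orientations in $\cS$ to $P\cap\ZZ^n$. Since $P_K$ is the union of the $P_{F'}^\circ$ with $F'\subseteq K$, we have
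\begin{equation}\label{eq:face}
F,K\in\cS\ \text{ and }\ P_F^\circ\cap P_K\neq\emptyset\quad\Longrightarrow\quad F\subseteq K.
\end{equation}

The subdivision is {\em regular} if there is a convex piecewise linear function $g:P\to\RR$ such that the $P_F$ with $F\in\cS$ are exactly the nonempty sets $\{g=\ell\}$, where $\ell$ ranges over the affine functions with $\ell\leq g$ on $P$.

Regular fine mixed subdivisions always exist. Lift the vertex $e_i$ of $\Delta_{A_j}$ to a height $h_{ji}$, in such a way that the alternating sum of $h$ around each cycle of the bipartite graph $E$ is nonzero. The lower faces of the Minkowski sum of the lifted simplices are indexed by the selections in which $F_j$ is the set of maximizers of $\pi_i-h_{ji}$ on $A_j$, for $\pi\in\RR^n$. The condition on $h$ makes these selections forests.

\subsection{Pulling refinements}

Let $\prec$ be a total order on the vertices of a fine mixed subdivision $\cS$. The {\em pulling refinement} $\cT(\cS,\prec)$ is defined by induction on dimension: a cell with largest vertex $v$ is triangulated by coning from $v$ over the triangulations of its faces which do not contain $v$. The triangulation of a cell restricts to the triangulation of each of its faces, and $\cT(\cS,\prec)$ is a triangulation of $P$. It is regular whenever $\cS$ is regular \cite[Lemma 4.3.12]{DRS}. We identify simplices with their vertex sets, and we count the empty set as a simplex.

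\begin{lemma}\label{lem:pulling}
Let $\cT=\cT(\cS,\prec)$.
\begin{enumerate}
\item The triangulation $\cT$ is unimodular.
\item Vertices $v_1\succ\cdots\succ v_t$ form a simplex of $\cT$ if and only if $\{v_2,\ldots,v_t\}$ is a simplex of $\cT$ and is contained in some cell whose largest vertex is $v_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each facet of $\Pi_F$ is cut out by an equation $y_{ji}=0$, and the vertices outside it have $y_{ji}=1$. By Lemma~\ref{lem:forest}, every cone in the construction therefore has lattice height one over the relevant facet. This proves (1) by induction on dimension.

For (2), let $\{v_1,\ldots,v_t\}$ be a simplex. The smallest cell containing it is $v_1\cup\cdots\cup v_t$. As the simplex lies in no proper face of this cell, it contains the largest vertex of the cell, which must then be $v_1$. This proves necessity.

Conversely, suppose that $t\geq2$ and that the simplex $\{v_2,\ldots,v_t\}$ lies in a cell $F$ with largest vertex $v_1$. By the previous paragraph, the largest vertex of the face $v_2\cup\cdots\cup v_t$ of $F$ is $v_2$. This face does not contain $v_1$, so the cone from $v_1$ over $\{v_2,\ldots,v_t\}$ belongs to $\cT$.
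\end{proof}

\section{Rooted cells and the main triangulation}

Throughout this section, $\cS$ is a fine mixed subdivision of $P$. We assume regularity only from \S\ref{sec:order} onward.

\subsection{Shifting inside a rooted cell}

For any selection $F$, the definition of $r_F$ gives
\begin{equation}\label{eq:r}
r_F(i)\leq i,\qquad r_F(r_F(i))=r_F(i),\qquad r_F(i')\leq r_F(i)\ \text{ if $i\to i'$ in $D_F$}.
\end{equation}
Moreover, $F\subseteq K$ implies $D_F\subseteq D_K$, and hence $r_F\geq r_K$ pointwise. On a nonempty fiber $C=r_F^{-1}(\rho)$, the vector $z_F$ defined in \eqref{eq:shift} has coordinates
\begin{equation}\label{eq:z}
(z_F)_\rho=1-|C|,\qquad (z_F)_i=1\ \text{ for } i\in C\setminus\{\rho\}.
\end{equation}

\begin{lemma}\label{lem:rooted}
Let $K$ be a rooted selection, let $F\subseteq K$ be a selection, and let $x\in P_F^\circ$.
\begin{enumerate}
\item If $a(K)\subseteq F$, then $r_F=r_K$, and so $z_F=z_K$.
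\item For each $i\in[n]$, the point $p(a(K))+e_i-e_{r_K(i)}$ lies in $P_K$.
\item If $a(K)\subseteq F$, then $x+\epsilon z_K\in P_K^\circ$ for all sufficiently small $\epsilon>0$. If $a(K)\not\subseteq F$, then $x+\epsilon z_K\notin P_K$ for all $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i_0,j_1,i_1,\ldots,j_k,i_k$ be the path in $K$ from the root $i_0=r_K(i)$ to $i_k=i$. The apex sends $j_s$ to $i_{s-1}$. If $a(K)\subseteq F$, then $i_0\to\cdots\to i_k$ is a path in $D_F$, so $r_F(i)\leq r_K(i)$. The reverse inequality holds because $F\subseteq K$, and (1) follows. For (2), modify the apex by sending each $j_s$ to $i_s$. The result is an orientation contained in $K$ with the required image.

For (3), apply Lemma~\ref{lem:forest} to write $z_K=p(y)$, with $y$ balanced and supported in $K$. If $i$ is a child of the node $j$, then $S_{ji}$ contains no root, so $y_{ji}=|S_{ji}|>0$ by \eqref{eq:z}. Since $y$ is balanced, it is negative on the edge from $j$ to its parent whenever $|K_j|\geq2$.

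Write $x=p(y^0)$ with $y^0\in\Pi_F^\circ$. The only preimage of $x+\epsilon z_K$ in the affine span of $\Pi_K$ is $y^0+\epsilon y$. If $F$ contains every parent edge, then this vector is positive on all of $K$ for small $\epsilon>0$. If $F$ omits the parent edge of a node $j$, then $|K_j|\geq2$ because $F_j$ is nonempty, and $y^0+\epsilon y$ is negative on that edge.
\end{proof}

\subsection{The partition into intervals}

\begin{proof}[Proof of Theorem~\ref{thm:intervals}]
Fix $x\in P_F^\circ$, and write $r=r_F$ and $z=z_F$. If $K\in\cS$ is rooted and $a(K)\subseteq F\subseteq K$, then parts (1) and (3) of Lemma~\ref{lem:rooted} give $x+\epsilon z\in P_K^\circ$ for all small $\epsilon>0$. This determines $K$, proving uniqueness.

For existence, we first check that the shift stays in $P$. Write $x=p(y^0)$ with $y^0\in\Pi_F^\circ$. If $i\in F_j$ and $i'\in A_j$, we may transfer a small amount from the coordinate $y^0_{ji}$ to the coordinate $y^0_{ji'}$ without leaving $\Pi$. Thus $e_{i'}-e_i$ belongs to the tangent cone of $P$ at $x$ for every arc $i\to i'$ of $D_F$. Each $e_i-e_{r(i)}$ is a sum of such vectors, and hence so is $z$. It follows that there is a cell $K\in\cS$ with
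\[
x+\epsilon z\in P_K^\circ\qquad\text{for all sufficiently small }\epsilon>0.
\]
Letting $\epsilon$ tend to zero and using \eqref{eq:face}, we get $F\subseteq K$.

Next we show that $r_K=r$. Consider the linear functional $\phi(\xi)=\sum_ir(i)\xi_i$, and let $B_j$ be the set of points of $A_j$ at which $r$ is largest. A polytope $P_{F'}$ lies in the face of $P$ maximizing $\phi$ if and only if $F'_j\subseteq B_j$ for all $j$. Every point of $F_j$ has an arc to every point of $A_j$, so \eqref{eq:r} gives $F_j\subseteq B_j$. Hence $x$ maximizes $\phi$. Since
\[
\phi(z)=\sum_i\bigl(r(i)-r(r(i))\bigr)=0,
\]
the relative interior point $x+\epsilon z$ of $P_K$ also maximizes $\phi$. Therefore $K_j\subseteq B_j$ for all $j$. In other words, $r$ is constant on each $K_j$ and does not increase along the arcs of $D_K$. If $D_K$ has a path from $k$ to $i$, then $r(i)\leq r(k)\leq k$, which shows that $r\leq r_K$. The opposite inequality follows from $F\subseteq K$.

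Since $r$ is constant on each $K_j$, every component of $K$ lies in a fiber of $r$. The vector $z$ is parallel to $P_K$, so it sums to zero on every component of $K$. By \eqref{eq:z}, it does not sum to zero on any nonempty proper subset of a fiber. The components of $K$ are therefore exactly the nonempty fibers of $r=r_K$, and $K$ is rooted with $z_K=z$. Finally, $x+\epsilon z_K\in P_K$ implies $a(K)\subseteq F$ by Lemma~\ref{lem:rooted}(3).
\end{proof}

\begin{corollary}[Part (1) of Theorem~\ref{thm:explicit}]\label{cor:bijection}
The map $K\mapsto a(K)$ is a bijection from the rooted cells of $\cS$ to the vertices of $\cS$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:intervals} to a vertex $v$, noting that $a(K)\subseteq v$ means $a(K)=v$.
\end{proof}

As in the introduction, we denote the inverse bijection by $v\mapsto K(v)$.

\begin{remark}
Theorem~\ref{thm:intervals} partitions $P$ into half-open products of simplices, in which the coordinates on the parent edges are required to be positive. For every positive integer $t$, this gives
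\[
|tP\cap\ZZ^n|=\sum_{K\in\cS\text{ rooted}}\ \prod_{j=1}^m\binom{t+|K_j|-2}{|K_j|-1}.
\]
Compare the lattice point formula of Postnikov \cite[\S11]{Postnikov}.
\end{remark}

\subsection{Ordering the vertices}\label{sec:order}

\begin{proposition}\label{prop:order}
If $\cS$ is regular, there is a total order $\prec$ on its vertices with the following property: a cell $F$ has largest vertex $v$ if and only if $v\subseteq F\subseteq K(v)$.
\end{proposition}

\begin{proof}
Let $g$ be a convex piecewise linear function inducing $\cS$, and let $g'(x;d)$ denote its one-sided derivative at $x$ in the direction $d$. For a vertex $v$ and a point $i\in[n]$, define
\[
\lambda_v(i)=\Bigl(r_v(i),\ g'\bigl(p(v);\,e_i-e_{r_v(i)}\bigr)\Bigr)\in[n]\times\RR.
\]
By parts (1) and (2) of Lemma~\ref{lem:rooted}, this direction points from $p(v)$ into $P_{K(v)}$, so the derivative is defined. Order $[n]\times\RR$ lexicographically, and compare the tuples $\lambda_v=(\lambda_v(i))_{i\in[n]}$ coordinatewise. We claim that
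\begin{equation}\label{eq:monotone}
u\subseteq K(v)\ \text{ and }\ u\neq v\quad\Longrightarrow\quad\lambda_u\geq\lambda_v\ \text{ and }\ \lambda_u\neq\lambda_v.
\end{equation}

Write $K=K(v)$, and let $u\subseteq K$ be a vertex. Then $r_u\geq r_K=r_v$. Choose an affine function $\ell$ such that $f=g-\ell$ is nonnegative on $P$ and vanishes exactly on $P_K$. Suppose that $r_u(i)=r_v(i)$, and put $d_i=e_i-e_{r_v(i)}$. Since $d_i$ points from $p(v)$ into $P_K$, we have $f'(p(v);d_i)=0$. Since $f(p(u))=0$, we obtain
\[
g'(p(u);d_i)-g'(p(v);d_i)=f'(p(u);d_i)\geq0.
\]
This proves that $\lambda_u\geq\lambda_v$. As $f$ is piecewise linear, the last inequality is an equality only if $p(u)+\epsilon d_i\in P_K$ for all small $\epsilon>0$.

If $\lambda_u=\lambda_v$, then this happens for every $i$. Since $\sum_id_i=z_K$, convexity gives $p(u)+\epsilon z_K\in P_K$ for small $\epsilon>0$. Lemma~\ref{lem:rooted}(3), applied to the selection $u$, now shows that $u=a(K)=v$. This proves \eqref{eq:monotone}.

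Choose a total order in which $u\prec v$ whenever $\lambda_u\geq\lambda_v$ and $\lambda_u\neq\lambda_v$. By \eqref{eq:monotone}, $v$ is the largest vertex of every cell $F$ with $v\subseteq F\subseteq K(v)$. Conversely, by Theorem~\ref{thm:intervals} every cell $F$ satisfies $v'\subseteq F\subseteq K(v')$ for some vertex $v'$, and $v'$ is then its largest vertex.
\end{proof}

\subsection{The triangulation is flag}

\begin{proof}[Proof of Theorems~\ref{thm:explicit}(2) and \ref{thm:main}]
Let $\cS$ be regular, let $\prec$ be the order from Proposition~\ref{prop:order}, and put $\cT=\cT(\cS,\prec)$. This triangulation is regular, and it is unimodular by Lemma~\ref{lem:pulling}(1).

Let $v_1\succ\cdots\succ v_t$ be vertices. By Proposition~\ref{prop:order}, the vertices $v_2,\ldots,v_t$ lie in a common cell with largest vertex $v_1$ if and only if each of them lies in $K(v_1)$. Lemma~\ref{lem:pulling}(2) and induction on $t$ now give
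\begin{equation}\label{eq:simplex}
\{v_1,\ldots,v_t\}\in\cT\quad\Longleftrightarrow\quad v_{s'}\subseteq K(v_s)\ \text{ for all }s<s'.
\end{equation}
The right side is a condition on pairs, so $\cT$ is flag. Since $u\subseteq K(v)$ implies $u\preceq v$, the edges of $\cT$ are those described in Theorem~\ref{thm:explicit}(2). Theorem~\ref{thm:main} follows, because a regular $\cS$ exists by \S\ref{sec:mixed}.
\end{proof}

\section{Quadratic Gr\"obner bases}\label{sec:algebra}

We keep the regular subdivision $\cS$, the order $\prec$, and the triangulation $\cT$ from the previous section. The two propositions below prove Theorem~\ref{thm:groebner}.

\subsection{The base ring}

Let $\Bbbk[T]$ be the polynomial ring with a variable $T_v$ for each vertex $v$ of $\cS$, and let $J$ be the kernel of the map $T_v\mapsto x^{p(v)}$. Then $\Bbbk[T]/J$ is the base ring.

For vertices $u$ and $v$, let $F$ be the cell whose relative interior contains the midpoint of $p(u)$ and $p(v)$. By Lemma~\ref{lem:forest}, the preimage of this midpoint in $\Pi_F^\circ$ has coordinates in $\frac12\ZZ$, so $|F_j|\leq2$ for all $j$. Let $u'$ be the largest vertex of $F$, and define $v'$ by $F_j=\{u'(j),v'(j)\}$. The preimage is then $(u'+v')/2$, so
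\[
b_{uv}=T_uT_v-T_{u'}T_{v'}\in J.
\]

\begin{proposition}\label{prop:base}
There is a term order on $\Bbbk[T]$ for which the binomials $b_{uv}$ with $u\not\subseteq K(v)$ and $v\not\subseteq K(u)$ form a Gr\"obner basis of $J$, with leading terms $T_uT_v$.
\end{proposition}

\begin{proof}
By a theorem of Sturmfels \cite[Theorem 8.3 and Corollary 8.9]{Sturmfels}, the Stanley--Reisner ideal of a regular unimodular triangulation is an initial ideal of the corresponding toric ideal. By Theorem~\ref{thm:explicit}, the Stanley--Reisner ideal of $\cT$ is generated by the monomials $T_uT_v$ in the statement. The monomial $T_{u'}T_{v'}$ lies outside this ideal, since $v'\subseteq F\subseteq K(u')$. Hence $T_uT_v$ is the leading term of $b_{uv}$.
\end{proof}

\subsection{The Rees algebra}

The Rees algebra of $I_H$ is the image of the homomorphism
\[
\Bbbk[x,T]\longrightarrow\Bbbk[x,\tau],\qquad x_i\mapsto x_i,\quad T_v\mapsto x^{p(v)}\tau.
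\]
Denote its kernel by $J'$. If $v$ is a vertex and $r_v(i)<i$, then Lemma~\ref{lem:rooted} provides a vertex $u$ with $p(u)=p(v)+e_i-e_{r_v(i)}$. Thus
\[
c_{iv}=x_iT_v-x_{r_v(i)}T_u\in J'.
\]
Order the monomials of $\Bbbk[x,T]$ by comparing their $x$-parts lexicographically with $x_n>\cdots>x_1$, and break ties by the order from Proposition~\ref{prop:base}. The leading term of $c_{iv}$ is then $x_iT_v$. The argument below is an exchange argument of the kind used in \cite{HHV}.

\begin{proposition}
The binomials $c_{iv}$, together with the binomials of Proposition~\ref{prop:base}, form a Gr\"obner basis of $J'$.
\end{proposition}

\begin{proof}
Call a monomial {\em reduced} if none of the indicated leading terms divides it. It suffices to show that distinct reduced monomials have distinct images. Suppose that $x^\alpha T_{v_1}\cdots T_{v_t}$ and $x^\beta T_{u_1}\cdots T_{u_t}$ are reduced and have the same image. If $\alpha=\beta$, then they are equal by Proposition~\ref{prop:base}.

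Otherwise $t\geq1$. Let $i$ be the largest index with $\alpha_i\neq\beta_i$, and assume by symmetry that $\alpha_i>\beta_i$. Number the factors so that $v_1$ is the largest of the $v_s$, and put $F=v_1\cup\cdots\cup v_t$. Since the first monomial is reduced, we have $v_1\subseteq F\subseteq K(v_1)$. Hence $r_F=r_{v_1}$ by Lemma~\ref{lem:rooted}(1).

Equality of the two images means that
\[
\alpha-\beta=\sum_{s=1}^t\sum_{j=1}^m\bigl(e_{u_s(j)}-e_{v_s(j)}\bigr),
\]
and each $v_s(j)\to u_s(j)$ is an arc of $D_F$. Let $S$ be the set of points from which $i$ can be reached in $D_F$. No arc enters $S$ from outside, so $(\alpha-\beta)(S)\leq0$. As $i\in S$ and $\alpha_i>\beta_i$, some $k\in S$ has $\alpha_k<\beta_k$. The choice of $i$ forces $k<i$, and so $r_{v_1}(i)=r_F(i)<i$. But then the leading term $x_iT_{v_1}$ divides the first monomial, a contradiction.
\end{proof}

\section{A hypergraphic polytope with no flag linear pulling}

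Let $w\in\RR^n$ take distinct values on the lattice points of $P$, and define $u\prec_wv$ if $w\cdot p(u)<w\cdot p(v)$. The linear pulling triangulations of $\cS$ are the triangulations $\cT(\cS,\prec_w)$. (In \cite{BS} the smallest vertex is pulled first, which amounts to replacing $w$ by $-w$.) After a small perturbation of $w$ which does not change $\prec_w$, we may assume that its coordinates are distinct.

\subsection{An obstruction on five points}

The following example is due to Backman and Santos \cite[Example 4.10]{BS}. We have relabeled its points, and we include a proof for completeness. Let
\[
H_0=(\{2,3,5\},\{2,4\},\{1,3,4\}).
\]

\begin{lemma}\label{lem:five}
Every fine mixed subdivision $\cS_0$ of $P_{H_0}$ has distinct vertices $v_1,v_2,v_3$ such that $v_1(j)\leq v_2(j)\leq v_3(j)$ for all $j$, the union of any two of them is a cell, and the union of all three is not.
\end{lemma}

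\begin{proof}
The orientations $(2,4,3)$ and $(3,2,4)$ have no common edge and have the same image under $p$. At least one of them is not in $\cS_0$. Call it $c$, and call the other $c'$. No cell contains $c$.

We claim that every selection $F$ not containing $c$ is a cell. Take $y\in\Pi_F^\circ$, and choose $F'\in\cS_0$ and $y'\in\Pi_{F'}^\circ$ with $p(y')=p(y)$. Since $\dim\Pi=5$ and $\dim P_{H_0}=4$, we have $y-y'=\mu(c-c')$ for some $\mu\in\RR$. If $\mu>0$ then $c\subseteq F$, and if $\mu<0$ then $c\subseteq F'$. Both are impossible, so $y=y'$ and $F=F'$.

Now take $v_1=(2,2,1)$ and $v_3=(5,4,4)$, and put
\[
v_2=\begin{cases}(3,2,3)&\text{if }c=(2,4,3),\\ (3,4,3)&\text{if }c=(3,2,4).\end{cases}
\]
In either case each $v_s$ contains exactly one edge of $c$, and together they contain all three.
\end{proof}

\subsection{Forcing the obstruction for every functional}

We now build a hypergraph which contains an increasing copy of $H_0$ for every order of its points. We use the probabilistic method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}.

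\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $q$ be a prime with $q>600\ln(5q)$, for instance $q=10007$. Take the $n=5q$ points to be the elements of $\{0,\ldots,4\}\times\ZZ/q\ZZ$, and consider the $q^2$ {\em blocks}
\[
\{(s,a+sb):0\leq s\leq4\},\qquad a,b\in\ZZ/q\ZZ.
\]
Two distinct blocks have at most one point in common. For each block $S$, independently choose a uniformly random bijection $\iota_S:[5]\to S$. For a fixed total order on the points, the probability that no $\iota_S$ is increasing is $(119/120)^{q^2}$. Since
\[
(5q)!\,(119/120)^{q^2}\leq\exp\bigl(5q\ln(5q)-q^2/120\bigr)<1,
\]
we can fix the bijections so that for every total order, at least one of them is increasing. Let $H$ consist of the hyperedges of all the copies $\iota_S(H_0)$.

Let $\cS$ be a fine mixed subdivision of $P_H$, and let $w$ be as above. Choose a block $S$ with $w_{\iota_S(1)}<\cdots<w_{\iota_S(5)}$. Let $\phi$ be a linear functional whose coefficients are zero on $S$ and are distinct and negative elsewhere. It is constant on each of the three simplices coming from $S$. Every other hyperedge meets $S$ in at most one point, so $\phi$ has a unique maximizer on its simplex. The face of $P_H$ maximizing $\phi$ is therefore a translate of a copy of $P_{H_0}$. On forgetting the other hyperedges, the cells of $\cS$ in this face form a fine mixed subdivision of that copy.

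Let $v_1,v_2,v_3\in\cS$ be the vertices supplied by Lemma~\ref{lem:five}. For $s<s'$, the vertex $v_{s'}$ is the $\prec_w$-largest vertex of the cell $v_s\cup v_{s'}$, because it makes the larger choice in every hyperedge. By Lemma~\ref{lem:pulling}(2), the three vertices are pairwise adjacent in $\cT(\cS,\prec_w)$. No cell of $\cS$ contains all of them, so they do not span a simplex.
\end{proof}

\end{document}
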